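# Fibre bundles and quotients with infinitely many different geometries of positive Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a fibre bundle whose base and fibre have positive Ricci curvature and whose structure group acts by isometries. Suppose its total space is spin, has dimension $4k+3\ge 7$ and has trivial rational Pontryagin classes. We show that its moduli space of metrics of positive Ricci curvature has infinitely many connected components. In dimension $4k+1$ we prove a corresponding result for quotients by a prescribed free involution, as expected by Dessai.

## 1. Introduction

Let $M$ be a closed connected manifold. We write $\mathcal R_{Ric>0}(M)$ for its space of metrics of positive Ricci curvature and $\mathcal M_{Ric>0}(M)=\mathcal R_{Ric>0}(M)/\mathrm{Diff}(M)$ for the moduli space. As in [D], the connected components of $\mathcal M_{Ric>0}(M)$ are called *geometries of positive Ricci curvature*.

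The first manifolds with infinitely many such geometries were found by Kreck and Stolz [KS]. Wraith [W3] added the homotopy spheres of dimension $4k+3\geq7$ which bound parallelizable manifolds. Burdick [Bu3, Theorem D] treated spin manifolds of these dimensions with $H^1(M;\mathbb Z_2)=0$ and vanishing Pontryagin classes, provided they carry a *socket metric*. Together with work of Reiser [R1, R2], this applies to many bundles whose base has a *core metric* (see Section 3). Such a base must be simply connected, and it is not known whether every simply connected $Ric>0$ manifold has a core metric.

Dessai [D] allows an arbitrary base with $Ric>0$. In return, the fibre must be a sphere $S^{q-1}$, and the base dimension $p$ must satisfy $\{p,q\}=\{4s,4t\}$ with $s\le t<2s$. This excludes, for instance, all manifolds of dimension $11$. We remove both restrictions.

**Theorem A.** *Let $B$ and $F$ be closed connected Riemannian manifolds of positive Ricci curvature and of dimension at least two. Let $M$ be the total space of an $F$-bundle over $B$ whose structure group acts by isometries. Suppose that $M$ is orientable of dimension $4k+3\ge7$, that its universal cover is spin, and that $p(M)=1\in H^*(M;\mathbb Q)$. Then $M$ admits infinitely many different geometries of positive Ricci curvature.*

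Under these topological hypotheses, the theorem covers every product of two $Ric>0$ manifolds and every linear sphere bundle of rank at least three over a $Ric>0$ base. It also covers every compact connected semisimple Lie group $G$ of dimension $4k+3\ge 7$: use $G\to G/K$ with $K$ locally isomorphic to $SU(2)$.

The general version, Theorem 5.1, has a local hypothesis and contains [D, Theorem 7.1]. The geometric construction behind it also gives the following.

**Theorem B.** *Let $M$ be the total space of a bundle as in the first two sentences of Theorem A, of any dimension $n$. If the closed $n$-manifolds $N_1,\dots,N_l$ admit core metrics, then $M\sharp N_1\sharp\cdots\sharp N_l$ admits a metric of positive Ricci curvature.*

In dimension $4k+1$, Dessai extends the examples of [DG] to a large class of manifolds with a free involution. He obtains infinitely many geometries on the quotient by *some* free involution, and expects the same for the *given* one [D, §8]. Theorem 6.1 confirms this. Here is a special case.

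**Theorem C.** *Let $\xi$ be a $\mathbb Z_2$-equivariant vector bundle of rank $r$ over a closed connected $p$-manifold $B$ with an invariant $Ric>0$ metric, where $3\le p\le r$ and $p+r=4k+2$. Suppose the fixed point set in the total space is finite and non-empty. Suppose also that $S(\xi)/\mathbb Z_2$ has a $Spin^c$-structure with torsion first Chern class, which holds if $\xi=TB$ or if $B$ is $2$-connected. Then $S(\xi)/\mathbb Z_2$, formed with the given action, admits infinitely many different geometries of positive Ricci curvature.*

Theorems C and D of [D] concern $p=r$. Theorem 6.1 also applies to the standard $\mathbb RP^{4k+1}$ for every $k\geq 1$.

One would like to have the conclusion of Theorem A for *every* $Ric>0$ manifold satisfying its topological hypotheses. We do not prove this, since our construction needs a fibre that can be shrunk. The case $r<p$ of Theorem C also remains open.

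The hypothesis $p(M)=1$ is the limit of the index difference method for simply connected $M$. If it fails, some mapping torus of $M$ has non-zero $\hat A$-genus [F]. The index difference is then defined on the moduli space only modulo a non-zero integer.

The proofs have a geometric, an index-theoretical and a topological part.

Geometrically, a small fibre $F$ lets us create a very sharp cone point in the base. We then deform the links of points along the resulting edge into round spheres, which produces sockets. This combines necks in the style of Sha–Yang, Wraith and Reiser [SY, W1, R1], Perelman's ambient space [P], and a lemma of Colding–Naber [CN]. Small fibres are used in a related way in [HNW].

On the index-theoretical side, eta invariants of $scal>0$ metrics are exactly additive under disjoint modifications. A modification which changes the relevant invariant by a non-integer therefore produces many different values when it is repeated. In contrast to [W3, Bu3, D], we need no $scal>0$ metric on a cobounding manifold.

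Topologically, our modifications have finite order, so a suitable number of them gives back the original manifold.

Section 2 contains a counting criterion, Section 3 the geometric tools, and Section 4 the index theory. Theorems A and B are proved in Section 5 and Theorem C in Section 6. The construction of sockets is completed in Section 7.

## 2. Moduli spaces and geometries of positive Ricci curvature

We will detect geometries by the following criterion.

**Lemma 2.1.** *Let $I$ be a locally constant, $\mathrm{Diff}(M)$-invariant map from $\mathcal R_{Ric>0}(M)$ to the finite subsets of $\mathbb R$, and let $b\geq1$ be an integer. Suppose that for every $l$ there are a real number $c_0$ and non-zero real numbers $c_1,\dots,c_l$ with the following property: whenever $S\subset\{1,\dots,l\}$ and $b$ divides $|S|$, the number $|c_0+\sum_{i\in S}c_i|$ lies in some $I(g)$. Then $\mathcal M_{Ric>0}(M)$ has infinitely many components.*

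*Proof.* The map $I$ descends to a locally constant map on the moduli space. So it suffices to show that $\bigcup_g I(g)$ is infinite. At least $l/2$ of the numbers $c_1,\dots,c_l$ have the same sign. Nested sets of such indices, of sizes $0,b,2b,\dots$, give at least $l/(2b)$ different sums. These have at least $l/(4b)$ different absolute values. ∎

## 3. Thin pieces and sockets

### 3.1. Preliminaries

We write $ds_m^2$ for the unit round metric, $S^p_+$ for the unit hemisphere, and $D^p_R$ for a ball of radius $R$ in the unit sphere. The second fundamental form $\mathrm{II}$ of a boundary is taken with the sign which makes it positive for a Euclidean ball.

**Theorem 3.1** (Perelman [P]; see [R1, §3]). *Suppose two compact $Ric>0$ manifolds are glued along isometric boundary components, and the sum of the second fundamental forms is non-negative. Then the metric can be smoothed in an arbitrarily small neighbourhood of the seam, keeping $Ric>0$.*

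If $Ric>0$ and $\mathrm{II}\ge0$, we can achieve $\mathrm{II}>0$ without changing the boundary metric. To do so, multiply the metric by $e^{2\epsilon\phi}$ for small $\epsilon>0$. Here $\phi$ is supported near the boundary, vanishes on it, and has outward derivative one.

A *core metric* on $N^n$ is a $Ric>0$ metric for which the complement of some embedded disc $D^n$ has boundary metric $ds^2_{n-1}$ and $\mathrm{II}>0$ [Bu1].

The next lemma is a version of the deformation results of [GY, W2].

**Lemma 3.2.** *A $Ric>0$ metric $g$ can be deformed through $Ric>0$ metrics, near a point $x$, to have constant curvature one around $x$.*

*Similarly, let $w>0$ be a function with $w(x)=1$, $dw_x=0$ and $Ric_g-m\,\mathrm{Hess}(w)/w>0$. Then $(g,w)$ can be changed near $x$, preserving this inequality, so that $g$ has curvature one and $w=1$ around $x$.*

*Both statements hold equivariantly for an involution fixing $x$.*

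*Proof.* In normal coordinates, the given data and the model data have the same $1$-jet at $x$. Interpolate linearly between them, using a radial cutoff function $\chi$ with small support and with $r|\chi'|+r^2|\chi''|$ small. The tensor in question is affine in the second derivatives of the data. So it stays close to the corresponding convex combination of two positive tensors. ∎

For a metric $dr^2+G_r$ put $\mathsf S=\frac12G_r^{-1}G_r'$. For $v$ tangent to a slice we have

$$
\begin{aligned}
Ric(\partial_r,\partial_r)&=-\mathrm{tr}(\mathsf S'+\mathsf S^2),\\
Ric(\partial_r,v)&=(\mathrm{div}\,\mathsf S-d\,\mathrm{tr}\,\mathsf S)(v),\\
Ric(v,v)&=Ric_{G_r}(v,v)-\langle(\mathsf S'+(\mathrm{tr}\,\mathsf S)\mathsf S)v,v\rangle .
\end{aligned}\tag{1}
$$

For $dr^2+f^2ds_m^2+h^2g_F$ with $\dim F=q$, the mixed terms vanish. The Ricci curvatures in the three remaining directions are

$$
\begin{aligned}
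Ric_r&=-m\frac{f''}f-q\frac{h''}h,\\
Ric_S&=-\frac{f''}f+(m-1)\frac{1-f'^2}{f^2}-q\frac{f'h'}{fh},\\
Ric_F&=-\frac{h''}h+\frac{Ric_{g_F}-(q-1)h'^2}{h^2}-m\frac{f'h'}{fh}.
\end{aligned}\tag{2}
$$

Finally, consider a bundle as in Theorem A with a connection. Its connection metric with fibre $(F,\rho^2g_F)$ has $Ric>0$ for small $\rho$, uniformly over compact families of connections [Be, 9.59, 9.70]. We refer to this as *shrinking the fibres*.

### 3.2. Thin pieces

The following two definitions are adapted from [Bu3] and [D].

**Definition 3.3.** Let $X$ be a compact manifold and $g$ a metric on $\partial X$. The pair $(X,g)$ is a *socket* if, for every $\delta>0$, there is a $Ric>0$ metric on $X$ which induces $g$ and satisfies $\mathrm{II}\ge-\delta g$.

By Section 3.1, a socket can be glued to any compact $Ric>0$ manifold with the same boundary metric and $\mathrm{II}\ge0$.

**Definition 3.4.** Let $p\ge3$, and let $(F,g_F)$ be closed and connected with $Ric>0$ and $\dim F\geq2$. A codimension zero submanifold $D^p\times F\subset M$ is a *thin piece* if there is $R\in(0,\pi/2)$ such that, for all small $\rho$, some $Ric>0$ metric on $M$ restricts to $D^p_R\times(F,\rho^2g_F)$.

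A submanifold $(D^p\times S^q)/\pm1$ with the corresponding property for $g_F=ds_q^2$ is a *thin projective piece of type $(p,q)$*.

**Examples 3.5.**

1. A bundle as in Theorem A with $\dim B\ge3$ has a thin piece. Apply Lemma 3.2 to $B$, choose a connection which is trivial over the round ball, and shrink the fibres.
2. The same argument, carried out equivariantly at a fixed point, gives a thin projective piece of type $(p,r-1)$ in the manifold $S(\xi)/\mathbb Z_2$ of Theorem C.
3. By definition, a nice metric coordinate function on $V$ in the sense of [D], with $p,q\ge3$, gives a thin piece in $\partial V$. In the equivariant setting of [D, §8] it gives a thin projective piece in $\partial V/\mathbb Z_2$.
4. For $p\geq3$ and $q\geq2$, the space $\mathbb RP^{p+q}$ has a thin projective piece of type $(p,q)$. Glue $(S^p_+\times S^q(\rho))/\pm1$ to $(S^{p-1}\times S^{q+1}_+(\rho))/\pm1$ by Theorem 3.1.

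**Proposition 3.6.** *Let $X$ be the closure of the complement of a thin piece or a thin projective piece, and put $m=p-1$. Alternatively, let $X$ be a bundle as in Theorem A with $\dim B=2$, restricted to the complement of an open disc, and put $m=1$. Then $(X,\epsilon^2ds_m^2+g_F)$ is a socket for every $\epsilon>0$.*

*Proof.* First let $m\ge2$, and put $q=\dim F$. Choose $\alpha\in(0,1)$ and $\gamma>0$ so small that

$$m\gamma(1+\gamma)<q\alpha(1-\alpha),\qquad (1+\gamma)(\gamma+q\alpha)<(m-1)\tan^2R .$$

On $[r_0,1]$ take

$$f=Ar^{1+\gamma},\qquad h=Cr^\alpha,\qquad A=\frac{\cos R}{1+\gamma},\qquad C=\frac{A}{\epsilon}\,r_0^{1+\gamma-\alpha}.$$

Then $f(r_0)=\epsilon h(r_0)$, $f'\le\cos R$ and $h/r\le Ar_0^\gamma/\epsilon$. By (2),

$$
\begin{aligned}
r^2Ric_r&=q\alpha(1-\alpha)-m\gamma(1+\gamma),\\
r^2Ric_S&\ge(m-1)\tan^2R-(1+\gamma)(\gamma+q\alpha),\\
r^2Ric_F&=(r/h)^2Ric_{g_F}+O(1).
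\end{aligned}
$$

So this neck has $Ric>0$ for small $r_0$.

Multiply lengths by $\sin R/A$. The end $r=1$ becomes $S^m(\sin R)\times(F,\rho^2g_F)$, where $\rho=C\sin R/A\to0$ as $r_0\to0$. Its principal curvatures are $\cot R$ along $S^m$ and positive along $F$. Hence the neck can be glued to $X$.

Now rescale so that the end $r=r_0$ has metric $\epsilon^2ds_m^2+g_F$. Its principal curvatures are then at least $-(1+\gamma)h(r_0)/r_0$, which tends to zero with $r_0$. The construction is invariant under $\pm1$, so it also applies to projective pieces.

Next let $B$ be $S^2$ or $\mathbb RP^2$, and let $0<\tau<\min(1,\epsilon\delta)$. Take the metric $dr^2+\tau^2\sin^2r\,ds_1^2$, $0<r<\pi$, and either round off one tip or divide by the antipodal map. This gives a positively curved metric on $B$ with a single cone point.

Choose a connection which is trivial near that point and shrink the fibres to size $\rho$. For small $\rho$, remove the part where $\tau\sin r<\epsilon\rho$ near the cone point, and divide lengths by $\rho$. The boundary metric is $\epsilon^2ds_1^2+g_F$, and $\mathrm{II}\ge-\rho\cot r\ge-\tau/\epsilon>-\delta$. ∎

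### 3.3. Changing the boundary metric

Part (a) of the next lemma is a variant of [Bu2, Theorem C]. Part (b) is a variant of the construction in [CN].

**Lemma 3.7.** *Let $g_\sigma$, $\sigma\in[0,1]$, be a smooth path of $Ric>0$ metrics on a closed connected $d$-manifold $Y$, constant near the endpoints.*

*(a) For all large $T$, all small $\lambda>0$ and all integers $j\ge0$, the metric*

$$dr^2+\lambda^2r\,g_\sigma,\qquad r=e^{T(j+\sigma)},$$

*has $Ric>0$. If $(X,g_1)$ is a socket, then so is $(X,g_0)$.*

*(b) Suppose the $g_\sigma$ have the same volume and $Ric_{g_\sigma}\ge(d-1)\mu^2g_\sigma$. Let $0<\lambda_0<\mu$. Then $[0,1]\times Y$ has a $Ric>0$ metric with the following ends. After one rescaling, one end is $(Y,g_1)$ with $\mathrm{II}\ge\lambda_0g_1$. After another rescaling, the other end is $(Y,g_0)$ with $\mathrm{II}\ge-\mu g_0$.*

*Proof.* Consider $dr^2+h^2g_\sigma$ with $h=\lambda r^\beta$, $0<\beta<1$, and $r=e^{T(j+\sigma)}$. Put $E=\frac12g_\sigma^{-1}\partial_\sigma g_\sigma$ and $x=r/h$. Then $\mathsf S=(\beta+E/T)/r$. For a unit vector $v$ tangent to $Y$, (1) gives

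$$
\begin{aligned}
r^2Ric(\partial_r,\partial_r)&=d\beta(1-\beta)+(1-2\beta)\,\mathrm{tr}E/T+O(T^{-2}),\\
r^2Ric(\partial_r,v)&=O(x/T),\\
r^2Ric(v,v)&=x^2Ric_{g_\sigma}(hv,hv)+\beta-d\beta^2+O(1/T).
\end{aligned}
$$

The constants depend only on the path.

(a) Take $\beta=1/2$, so that $x\ge1/\lambda$. For large $T$ and small $\lambda$, the first entry is at least $d/5$ and the third is at least $cx^2$ for a fixed $c>0$. Thus $Ric>0$.

For $j=0$ the end $r=e^T$ is strictly convex, so it can be glued to the socket $(X,g_1)$. The end $r=1$, rescaled to $g_0$, has $\mathrm{II}=-\frac\lambda2g_0$. Since $\lambda$ can be arbitrarily small, $(X,g_0)$ is a socket.

(b) By Moser's theorem we may assume, after an isotopy, that the volume form is constant. Then $\mathrm{tr}E=0$. Choose $\lambda\in(\lambda_0,\mu)$ and $\kappa>0$ with $\lambda e^{-\kappa}>\lambda_0$. Put $j=0$ and $\beta=1-\kappa/T$, so that $1/x\in[\lambda e^{-\kappa},\lambda]$.

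The first entry is $d\kappa/T+O(T^{-2})$ and the second is $O(1/T)$. The third is at least $(d-1)(\mu^2/\lambda^2-1)+O(1/T)$. Hence $Ric>0$ for large $T$. The rescaled ends have principal curvatures $\beta\lambda e^{-\kappa}$ and $-\beta\lambda$, which satisfy the stated bounds for large $T$. ∎

We also need a family of collapsing spheres. Fix $\mu\in(0,1)$ and $d,m\ge1$, and let $z$ be the height function on $S^d_+$. For $s\ge0$ put

$$u_s(z)=z(1+sz^2)^{(\mu-1)/2},\qquad k_s=g_{S^d_+}+u_s(z)^2ds_m^2 .$$

Since $u_s$ is odd and $u_s'(0)=1$, this is a smooth metric on $S^{d+m}$. It is invariant under $-1$, and $k_0$ is the round metric.

**Lemma 3.8.** *On $(0,1]$ the function $u=u_s$ satisfies $u''\le0$, $0<u'\le1$ and $\mu u\le zu'\le u$. Moreover $Ric_{k_s}\ge(d+m-1)\mu^2k_s$, and the volume of $k_s$ decreases to zero as $s\to\infty$.*

*Proof.* The function $a=zu'/u=1-(1-\mu)sz^2/(1+sz^2)$ is non-increasing and takes values in $[\mu,1]$. Thus $z^2u''/u=za'+a(a-1)\le0$, which gives the statements about $u$.

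We have $\mathrm{Hess}\,u=u''dz^2-zu'g_{S^d_+}$ and $|\nabla u|^2=u'^2(1-z^2)$. So the Ricci curvature along $S^d_+$ satisfies

$$(d-1)-m\,\frac{\mathrm{Hess}\,u}u\ge d-1+m\mu .$$

Along $S^m$ it satisfies

$$-\frac{\Delta u}u+(m-1)\frac{1-|\nabla u|^2}{u^2}\ge d\mu+(m-1)\mu^2 .$$

Finally, $u_s$ decreases pointwise to zero. ∎

The following is our main geometric result. It is proved in Section 7.

**Theorem 3.9.** *Suppose $M^n$ has a thin piece or is the total space of a bundle as in Theorem B. Then for every $l\geq1$ the complement of $l$ disjoint open discs in $M$, with the metric $ds_{n-1}^2$ on each boundary sphere, is a socket.*

## 4. Index theory

### 4.1. Eta invariants

A *flat structure* on an oriented manifold is a $Spin^c$-structure together with a flat connection on its determinant line bundle. Spin structures are examples. A flat structure exists if and only if there is a $Spin^c$-structure with torsion first Chern class. The isomorphism classes then form a torsor over $H^1(M;U(1))$.

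For closed odd-dimensional $M$, let $\eta$ be the eta invariant of the associated Dirac operator $D$, and put $\bar\eta=(\eta+\dim\ker D)/2$. If $scal>0$, then $D$ is invertible by the Lichnerowicz formula.

The index density of a flat structure vanishes in dimension $4k+2$. The Atiyah–Patodi–Singer theorem [APS] therefore has two consequences in dimension $4k+1$:

- $\eta$ is locally constant on the space of $scal>0$ metrics;
- $\bar\eta\bmod\mathbb Z$ is a bordism invariant of manifolds with flat structure.

By Donnelly's fixed point formula, the two flat structures on the round $\mathbb RP^{4k+1}$ have $\bar\eta=2^{-2k-2}$ and $\bar\eta=-2^{-2k-2}$ (see [Do] and [D, §6]).

### 4.2. Cutting and pasting

The rotation used in the next proof is familiar from the relative index theorem [Bun]. See [Sh] for related gluing formulas.

**Lemma 4.1.** *Let $A_1\cup B_1$ and $A_2\cup B_2$ be closed odd-dimensional manifolds with $scal>0$ metrics and flat structures, each split along a hypersurface. Suppose bicollars of the two hypersurfaces are identified, respecting the sides and all these data. Then*

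$$\eta(A_1\cup B_1)+\eta(A_2\cup B_2)=\eta(A_1\cup B_2)+\eta(A_2\cup B_1).$$

*Proof.* Let $D$ be the Dirac operator on the disjoint union. Over the common bicollar $C$, a spinor on this union is a section of $\mathcal S\otimes\mathbb C^2$, where $\mathcal S$ is the spinor bundle of $C$.

Choose a smooth function $\theta$ on $C$ which is $0$ near the ends on the $A$-side and $\pi/2$ near the ends on the $B$-side. With $c$ denoting Clifford multiplication, put

$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad D_t=D+t\,c(d\theta)\otimes J,\qquad 0\le t\le1 .$$

These operators are self-adjoint. They equal $e^{-t\theta J}De^{t\theta J}$ over $C$ and $D$ elsewhere. The rotation $e^{\theta J}$ identifies $D_1$ unitarily with the Dirac operator of $(A_1\cup B_2)\sqcup(A_2\cup B_1)$.

The Lichnerowicz formula is local, so $D_t^2=\nabla_t^*\nabla_t+scal/4$ with $\nabla_t=\nabla+t\,d\theta\otimes J$. Hence every $D_t$ is invertible. By the variation formula for eta invariants [APS, III], $\frac d{dt}\eta(D_t)$ is a constant multiple of the coefficient of $u^{-1/2}$ in the expansion of $\mathrm{Tr}(\dot D_te^{-uD_t^2})$ as $u\to0$.

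Only the diagonal over the support of $d\theta$ contributes to this trace. There, by finite propagation speed, the heat kernel of $D_t$ agrees to infinite order in $u$ with that of $D$ on $A_1\cup B_1$, tensored with the identity of $\mathbb C^2$. Since $\mathrm{tr}J=0$, the coefficient vanishes. ∎

Now suppose a $scal>0$ manifold $M_\emptyset$ with flat structure contains disjoint pieces $A_1,\dots,A_l$. Suppose each $A_i$ can be replaced by a $scal>0$ piece $A_i'$ with the same data near the boundary. Let $M_S$ be the result of making the replacements for $i\in S$. By Lemma 4.1 and induction,

$$\eta(M_S)-\eta(M_\emptyset)=\sum_{i\in S}\big(\eta(M_{\{i\}})-\eta(M_\emptyset)\big).\tag{3}$$

### 4.3. The Kreck–Stolz invariant

Let $M$ be a closed spin manifold of dimension $4k+3$ with $p(M)=1$ rationally, and let $g$ have $scal>0$. We use the following properties of the invariant $s(M,g)$ [KS, §2]. It is locally constant in $g$, invariant under spin preserving isometries, and changes sign with the orientation.

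Suppose $M=\partial W$, where $W$ is spin with $p(W)=1$ rationally, and extend $g$ to a metric on $W$ which is a product near the boundary. Then

$$s(M,g)=\mathrm{ind}\,D_W^++\frac{\mathrm{sign}(W)}{2^{2k+3}(2^{2k+1}-1)},\qquad \mathrm{ind}\,D_W^+=\int_W\hat A-\frac{\eta(M)}2\in\mathbb Z.\tag{4}$$

## 5. Proof of Theorems A and B and generalizations

*Proof of Theorem B.* Glue the manifolds $N_i$, each with the interior of its disc removed, into the socket given by Theorem 3.9. ∎

The next theorem contains Theorem A. By Examples 3.5 it also contains [D, Theorem 7.1] and [D, Theorem B], with their conditions on $p,q$ weakened to $p,q\geq3$ and $4\mid p+q$. For spin $M$ with $H^1(M;\mathbb Z_2)=0$, the passage from sockets to geometries is due to Burdick [Bu3]. We give a different argument.

**Theorem 5.1.** *Let $M$ be a closed connected orientable manifold of dimension $4k+3\ge7$, with spin universal cover and $p(M)=1\in H^*(M;\mathbb Q)$. Suppose $M$ has a thin piece or is the total space of a bundle as in Theorem B. Then $M$ admits infinitely many different geometries of positive Ricci curvature.*

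*Proof.* The universal cover $\tilde M$ is closed and has a unique spin structure for each orientation. Hence $I(g)=\{|s(\tilde M,\tilde g)|\}$ is locally constant and $\mathrm{Diff}(M)$-invariant.

Let $P$ be the $E_8$-plumbing of tangent disc bundles of $S^{2k+2}$. It is parallelizable and has signature $8$. Its boundary $\Sigma$ is a homotopy sphere, of finite order $b$ under connected sum [KM]. The boundary of a plumbing of $D^a$-bundles over $S^a$ along a tree admits a core metric if $a\ge4$ (Burdick; see [R1, Theorem B]). In particular, $\Sigma$ has a core metric.

Fix $l$, and use Theorem 3.9 to remove $l$ discs from $M$. For small $\delta$, each hole can be filled either with a hemisphere or with the punctured $\Sigma$, compatibly with the orientations. Include in each filling a collar containing the smoothing region. This gives pieces $A_i$ and $A_i'$ which agree near their boundaries. We obtain $Ric>0$ manifolds $M_S\cong M\sharp|S|\Sigma$, and $M_S\cong M$ if $b$ divides $|S|$.

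Let $\mathcal J$ index the lifts of the $A_i$ to $\tilde M$. For $U\subset\mathcal J$, let $\tilde M_U$ be obtained by replacing the lifts in $U$. If $U$ is the preimage of $S$, this is the universal cover of $M_S$.

**Claim.** *There are non-zero numbers $e_j$, $j\in\mathcal J$, such that $s(\tilde M_U)-s(\tilde M_\emptyset)=\sum_{j\in U}e_j$ for all $U$.*

*Proof.* For each $j$, regard a copy $P_j$ of $P$ as a bordism relative to the boundary from the old piece to the new one. Fix a metric on $P_j$ which is a product near the top and the bottom, and which equals the cylinder metric near the side.

Inserting the $P_j$, $j\in U$, into $\tilde M_\emptyset\times[0,1]$ gives a spin bordism $W_U$ from $\tilde M_\emptyset$ to $\tilde M_U$. It is the boundary connected sum of the cylinder with $|U|$ copies of $P$. So $p(W_U)=1$ and $\mathrm{sign}(W_U)=8|U|$.

The top degree $\hat A$-form vanishes outside the $P_j$. By (3), it follows that

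$$\mathrm{ind}\,D^+_{W_U}=\sum_{j\in U}\mathrm{ind}\,D^+_{W_{\{j\}}}.$$

Now (4) gives the formula in the claim, with

$$e_j=\mathrm{ind}\,D^+_{W_{\{j\}}}+\frac1{2^{2k}(2^{2k+1}-1)} .$$

This is not an integer, so it is non-zero. ◇

Deck transformations are orientation preserving isometries of $\tilde M_\emptyset$. Hence $e_j$ is the same for all lifts $j$ of a given index $i$. Put $c_i=|\pi_1(M)|\,e_j$ and $c_0=s(\tilde M_\emptyset)$. Lemma 2.1 completes the proof. ∎

## 6. Proof of Theorem C and generalizations

**Theorem 6.1.** *Let $M$ be a closed connected manifold of dimension $4k+1\ge5$ which has a $Spin^c$-structure with torsion first Chern class. Suppose $M$ has a thin projective piece of type $(p,q)$ with $3\le p\le2k+1$. Then $M$ admits infinitely many different geometries of positive Ricci curvature.*

By Examples 3.5, this proves [D, Theorem 8.2] for the given action, and it applies to $\mathbb RP^{4k+1}$.

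*Proof of Theorem C.* Apply Theorem 6.1 to Example 3.5(2). It remains to check the two sufficient conditions for the $Spin^c$ hypothesis.

If $\xi=TB$, the disc bundle has an invariant almost complex structure whose determinant is the complexification of a real line bundle (compare [D, §8]). If $B$ is $2$-connected, then $S(\xi)$ is simply connected and spin, and the involution preserves the orientation. A spin lift, multiplied by $i$ if necessary, has square one and defines a flat structure on the quotient. ∎

*Proof of Theorem 6.1.* Put $a=2k$.

**Claim 1.** *We may assume that $(p,q)=(a+1,a)$.*

*Proof.* Suppose $d=q-a\ge1$. Let $k_s$ be the metric on $S^q$ from Lemma 3.8, with $m=a$ and $\mu=1/2$. By Proposition 3.6 and Lemma 3.7(a), the complement of the thin piece is a socket for the boundary metric $ds_{p-1}^2+k_s$. Fill it with $(S^p_+\times(S^q,k_s))/\pm1$.

Let $x\in S^p_+\times S^d_+$ be the pair of poles. Near $\{x\}\times S^a$, the covering metric is a warped product over this $(a+1)$-dimensional base. Its fibre is $S^a$ and its warping function is $\rho w_s$, where

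$$\rho=u_s(1),\qquad w_s=u_s(z)/u_s(1).$$

As $s\to\infty$, we have $\rho\to0$ and $w_s\to z^\mu$ smoothly near $x$.

The limit $w=z^\mu$ satisfies the hypotheses of Lemma 3.2 with $m=a$. Apply the cutoff function chosen for this limit to $w_s$. For large $s$ the horizontal Ricci curvature stays positive by continuity. The vertical Ricci curvature is positive because $a\geq2$ and $\rho$ is small. This gives a thin projective piece of type $(a+1,a)$. ◇

Put

$$Y=(S^a\times S^a)/\pm1,\qquad N=(D^{a+1}\times S^a)/\pm1,\qquad N'=(S^a\times D^{a+1})/\pm1,$$

and write $M=X\cup_YN$. Let $g_Y$ be induced by the product of unit spheres. By Proposition 3.6, $(X,g_Y)$ is a socket.

Since $a$ is even, the formula $r_x(y)=2\langle x,y\rangle x-y$ defines an element $r_x=r_{-x}$ of $SO(a+1)$. Define orientation preserving diffeomorphisms of $Y$ by

$$\Phi[x,y]=[x,r_xy],\qquad \Psi[x,y]=[r_yx,y],\qquad\Theta=\Phi\Psi .$$

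The map $\Phi$ extends over $N'$ and $\Psi$ extends over $N$. These are essentially the gluing maps in the plumbings of tangent bundles used in [DG, D].

**Claim 2.** *The metrics $g_Y$ and $\Theta^*g_Y$ are joined by a path of $Ric>0$ metrics.*

*Proof.* The map $\Phi$ is an automorphism of the linear sphere bundle $Y\to\mathbb RP^a$, $[x,y]\mapsto[x]$. Thus $g_Y$ and $\Phi^*g_Y$ are connection metrics for two flat connections. Shrink the fibres, interpolate between the connections, and expand the fibres again. The same argument applies to $\Psi$, and the claim follows. ◇

**Claim 3.** *Some power $\Theta^b$, $b\ge1$, is pseudo-isotopic to the identity.*

*Proof.* The map $x\mapsto r_xy$ factors through $\mathbb RP^a$ and so has degree zero. Hence $\Theta$ acts trivially on $\pi_a(S^a\times S^a)$.

Equivariant self-maps of $S^a\times S^a$ with this property fall into finitely many equivariant homotopy classes. Indeed, the successive difference classes lie in the twisted cohomology groups $H^i(Y;\pi_i(S^a\times S^a))$. These groups are finite for $i\ne a$. To see this, note that the only other infinite homotopy group occurs in degree $2a-1$, where $S^a\times S^a$ has no rational cohomology. In degree $a$, the difference class is determined rationally by the action on $\pi_a$. It follows that some power $\Theta^j$, $j\geq1$, is homotopic to the identity.

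The smooth structure set of $Y\times[0,1]$ relative to the boundary is finite. This follows from the surgery exact sequence in dimension $4k+1\ge5$ [Wa, §§10, 13A]. We have $Wh(\mathbb Z_2)=0$, and in the oriented case $L_{4k+2}(\mathbb Z[\mathbb Z_2])=\mathbb Z_2$. The set of normal invariants is finite because $H^{4i-1}(Y;\mathbb Q)=0$ for all $i$.

For each $i\geq1$, a homotopy from the identity to $\Theta^{ij}$ defines an element of this structure set. Two of these elements coincide, say for $i>i'$. This yields a diffeomorphism of $Y\times[0,1]$ which is the identity on one end and $\Theta^{(i-i')j}$ on the other. ◇

The manifold $Y$ has two flat structures. Each extends uniquely over $N$, over $N'$, and over $N\cup-N'=\mathbb RP^{4k+1}$.

**Claim 4.** *Both $\Phi$ and $\Psi$ interchange the two flat structures on $Y$.*

*Proof.* By symmetry it suffices to treat $\Phi$. The two structures on $N'$ correspond to two lifts $\pm\hat\tau$ of the involution to the spinor bundle of $S^a\times D^{a+1}$. Each is a scalar multiple of a spin lift. We must show that a spin lift of $\Phi$ anticommutes with $\hat\tau$.

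Along $S^a\times\{0\}$, add the normal line of $S^a\subset\mathbb R^{a+1}$ to the tangent bundle. The sum is the trivial bundle with fibre $\mathbb R^{2a+2}$. The involution acts on the fibre by $-1$, whose lifts are central in $Spin(2a+2)$. The map $\Phi$ acts by $1\oplus r_x$.

As $x$ moves along half a great circle, $r_x$ traverses a non-contractible loop. So a continuous lift satisfies $\hat r_{-x}=-\hat r_x$, as required. ◇

Fix a flat structure on $M$ and let $\mathfrak t$ be its restriction to $Y$. For an orientation preserving diffeomorphism $f$ of $Y$, put $M(f)=X\cup_fN$ and $M'(f)=X\cup_fN'$. The flat structure on $X$ extends uniquely to both manifolds.

**Claim 5.** $\bar\eta(M(f\Theta))-\bar\eta(M(f))\equiv\pm2^{-2k-1}\pmod{\mathbb Z}$.

*Proof.* The manifold $M(f)$ is bordant to $M'(f)\sqcup(N\cup-N')$. Therefore

$$\bar\eta(M(f))\equiv\bar\eta(M'(f))+e(f),$$

where $e(f)=\pm2^{-2k-2}$ is the invariant of $\mathbb RP^{4k+1}$ for the structure $f^*\mathfrak t$. By Claim 4, $e(f\Phi)=-e(f)$.

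There are diffeomorphisms $M(f\Phi\Psi)\cong M(f\Phi)$ and $M'(f\Phi)\cong M'(f)$ which are the identity on $X$. Hence

$$\bar\eta(M(f\Theta))\equiv\bar\eta(M'(f))-e(f)\equiv\bar\eta(M(f))-2e(f).$$

This proves the claim. ◇

Now fix $l$, and consider the neck $dr^2+\lambda^2r\,g_Y$ on $1\le r\le e^{(l+2)T}$. Choose $T$ and $\lambda$ so that Lemma 3.7(a) applies both to the constant path and to the path of Claim 2.

For small $\lambda$, the inner end can be capped with $N=(S^{a+1}_+\times S^a)/\pm1$, after making the boundary of $N$ strictly convex. The outer end of the neck is strictly convex and can be glued to the socket $X$. This gives a $Ric>0$ manifold $M_\emptyset\cong M$.

For $1\le j\le l$, let $A_j$ be the segment $e^{jT}\le r\le e^{(j+1)T}$. Let $A_j'$ be the corresponding segment for the path of Claim 2, attached by the identity at one end and by $\Theta$ at the other. By Claim 4, $\Theta$ preserves $\mathfrak t$. So $A_j$ and $A_j'$ have the same data near their boundaries.

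The resulting manifolds $M_S$ have $Ric>0$ and are diffeomorphic to $M(\Theta^{\pm|S|})$. By Claim 3, $M_S\cong M$ if $b$ divides $|S|$. By (3),

$$\eta(M_S)=\eta(M_\emptyset)+\sum_{j\in S}c_j,\qquad c_j=\eta(M_{\{j\}})-\eta(M_\emptyset).$$

Claim 5 gives $c_j\equiv\pm2^{-2k}\pmod{2\mathbb Z}$, so $c_j\neq0$.

Let $I(g)$ be the set of the numbers $|\eta(M,g)|$ for all flat structures and both orientations. It is finite because $\pi_1(M)$ is finite. It is $\mathrm{Diff}(M)$-invariant, and it is locally constant by Section 4.1. Lemma 2.1 now gives the theorem. ∎

## 7. Proof of Theorem 3.9

By Example 3.5(1) and Proposition 3.6, we can write $M=X\cup(D^{m+1}\times F)$ with $m\ge1$, where $(X,\epsilon^2ds_m^2+g_F)$ is a socket for every $\epsilon>0$. Put $q=\dim F$, so that $n=m+q+1$.

Fix $l$ and $\delta$. It suffices to construct a $Ric>0$ metric on $D^{m+1}\times F$ minus $l$ discs with the following properties:

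- The outer boundary has $\mathrm{II}\ge0$, and its metric is a multiple of $\epsilon^2ds_m^2+g_F$ for some $\epsilon>0$.
- The $l$ inner boundary spheres are unit round spheres with $\mathrm{II}\ge-\delta$.

### 7.1. Choice of constants

By Lemma 3.2, $g_F$ is joined through $Ric>0$ metrics to a metric $\hat g$ which contains a ball of constant curvature one. Choose $c>0$ with $Ric_{\hat g}\ge4c\,\hat g$. For $r_1>0$ put $r_2=r_1+\sin r_1/c$. We take $r_1\in(0,1)$ so small that

$$(q-1)\sin^2r_1\le2c,\qquad r_1\cot r_1\ge\tfrac23,\qquad\cos r_1-\frac{\sin^2r_1}{2c}\ge\tfrac12,\qquad\frac m{4r_2^2}>2qc .$$

Choose $t\in(0,r_1)$ so that the round ball in $(F,\hat g)$ contains $l$ disjoint closed balls of radius $t$, with centres $x_1,\dots,x_l$. Finally, fix $\mu$ with $\max(\cos t,\frac34)<\mu<1$.

These choices do not depend on the parameter $s$ of Lemma 3.8, which will be chosen last.

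### 7.2. A metric on $D^{m+1}\times F$ with a sharp edge

We define the metric on three intervals of the radial coordinate $r$.

*The part $0\le r\le r_1$.* Take $dr^2+f^2ds_m^2+h^2\hat g$ with $f=u_s(\sin r)$ and $h=\cos r$. This is smooth at $r=0$. Lemma 3.8 gives $0<f'\le1$ and $-f''/f\ge\mu$. By (2), we have $Ric_r\ge q$, $Ric_S\ge\mu$ and $Ric_F\ge1$.

*The part $r_1\le r\le r_2$.* Continue with

$$f=f(r_1)\sqrt{r/r_1},\qquad h=\cos r_1-(r-r_1)\sin r_1+\tfrac c2(r-r_1)^2 .$$

At $r_1$ the function $h$ is $C^1$. The quotient $f'/f$ drops from at least $\mu\cot r_1$ to $1/(2r_1)$. So Theorem 3.1 applies there, and $f'\le1$ continues to hold.

On this interval $\frac12\le h\le1$ and $-\sin r_1\le h'\le0$, with $h'(r_2)=0$. By (2),

$$Ric_r\ge\frac m{4r^2}-2qc>0,\qquad Ric_S\ge\frac1{4r^2},\qquad Ric_F\ge\frac{4c-2c-c}{h^2}>0 .$$

*The part $r_2\le r\le r_2e^T$.* Keep the formula for $f$, and give $F$ the metric $h(r_2)^2g_\sigma$ with $\sigma=\log(r/r_2)/T$. Here $g_\sigma$ is a $Ric>0$ path from $\hat g$ to $g_F$, constant near its endpoints.

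The shape operator is $1/(2r)$ along $S^m$ and $O(1/(rT))$ along $F$. For a unit vector $v$ tangent to $F$ and a fixed $c'>0$, formula (1) gives

$$
\begin{aligned}
r^2Ric_r&=\tfrac m4+O(1/T),& r^2Ric_S&\ge\tfrac14+O(1/T),\\
r^2Ric(v,v)&\ge c'r^2+O(1/T),& r^2Ric(\partial_r,v)&=O(r/T).
\end{aligned}
$$

The other mixed terms vanish. Since $r\ge r_2$, this part has $Ric>0$ for large $T$.

Smooth the metric near $r_1$ and $r_2$ by Theorem 3.1, leaving a neighbourhood of $\{r\le t\}$ unchanged. The outer boundary has the required form.

### 7.3. Removing discs along the edge

Over the round ball in $F$, the first part of the metric is

$$dr^2+\cos^2r\,ds_q^2+u_s(\sin r)^2ds_m^2 .$$

This is the metric $k_s$ on $S^n$, with $d=q+1$ and $z=\sin r$. The points $x_i$ lie on the equator of $S^{q+1}_+$.

Remove the preimages of the open half-balls of radius $t$ around the $x_i$ in $S^{q+1}_+$. These preimages are geodesic balls for the round metric $k_0$, so they are standardly embedded discs.

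The spherical boundary of a half-ball is a hemisphere $S^q_+$ scaled by $\sin t$. On it $z=\bar z\sin t$, where $\bar z$ is the height function of $S^q_+$. We have

$$u_s(\bar z\sin t)=\sin t\cdot u_{\bar s}(\bar z),\qquad \bar s=s\sin^2t.$$

So each new boundary sphere carries the metric $\sin^2t\cdot k_{\bar s}$, where now $d=q$.

The principal curvatures of a removed disc are $\cot t$ along $S^q_+$ and $\cot t\cdot zu_s'/u_s\le\cot t$ along $S^m$. After dividing lengths by $\sin t$, the complement therefore has boundary spheres $(S^{n-1},k_{\bar s})$ with $\mathrm{II}\ge-\cos t$.

### 7.4. Rounding the boundary spheres

For $0\le s'\le\bar s$ put

$$\nu(s')=\left(\frac{\mathrm{vol}(k_{\bar s})}{\mathrm{vol}(k_{s'})}\right)^{1/(n-1)}\le1 .$$

By Lemma 3.8, the metrics $\nu(s')^2k_{s'}$ form a path of constant volume with $Ric\ge(n-2)\mu^2$. The path runs from the round sphere of radius $\nu(0)$ to $k_{\bar s}$.

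Since $\cos t<\mu$, Lemma 3.7(b) applies with $\lambda_0=\cos t$. Glue a copy of the resulting neck to each of the $l$ boundary spheres, using Theorem 3.1.

After rescaling, the new boundary components are unit round spheres with $\mathrm{II}\ge-\mu\,\nu(0)$. By Lemma 3.8, $\nu(0)\to0$ as $s\to\infty$. For large $s$ we thus have $\mathrm{II}\ge-\delta$, which proves Theorem 3.9. ∎
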